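\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}
\renewcommand\labelenumi{\rm(\roman{enumi})}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OOO}{\mathscr O}
\newcommand{\AAA}{\mathscr A}
\newcommand{\EEE}{\mathscr E}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cA}{\mathrm{cA}}

\begin{document}
\title[A rationality criterion for Fano threefolds]{A rationality criterion for Fano threefolds\\ with terminal Gorenstein singularities}
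\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Fano threefolds with terminal Gorenstein singularities and genus at least $6$ are rational. Nothing is assumed about the Picard group, the class group or the type of the singular points. We also give a criterion in genus $5$ for all varieties other than factorial double Veronese cones.
\end{abstract}
\maketitle

\section{Introduction}
For smooth Fano threefolds the rationality problem has an essentially complete answer, see \cite{CG}, \cite{Be}, \cite{IP}, \cite{CCKKM}. Much less is known in the presence of singularities. In this paper a \emph{Fano threefold} is a complex projective threefold $X$ with at worst terminal Gorenstein singularities and ample $-K_X$. We put
\[
g=g(X)=\tfrac12(-K_X)^3+1,\qquad r=r(X)=\rk\Cl(X).
\]

Prokhorov \cite[Theorem~1.1]{P1} studied nonrational Fano threefolds with $\Pic(X)\simeq\ZZ$ and $g\ge5$. He described those that are trigonal, contain a plane or are $\QQ$-factorial, and gave an inductive construction for the others. In \cite{P2} he listed the possible families with $r\le2$, still for Picard number $1$. In the families not birational to a cubic, nonrationality was obtained for general members. Ciliberto \cite{Ci} proved rationality for $g\ge17$, allowing canonical singularities. Recently Cavenaghi, Katzarkov, Pomerleano and Zhang \cite{CKPZ} proved Shokurov's conjecture on conic bundles. Combining it with \cite{CPS}, they settled the case of nodal quartic double solids.

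We give a necessary and sufficient condition that applies to every Fano threefold of genus $g\ge6$. Say that $X$ is a \emph{projection} of a Fano threefold $X_0$ if there is a birational map $X_0\dashrightarrow X$ that contracts no divisors. Isomorphisms are allowed. Such a map is given by a subsystem of $|-K_{X_0}|$ when $-K_X$ is very ample. A \emph{Verra threefold} is an intersection of the cone over $\PP^2\times\PP^2\subset\PP^8$ with a hyperplane and a quadric. We write $\hat X$ for a small $\QQ$-factorialization of $X$ and consider two conditions:
\begin{itemize}
\item[(A)] all singular points of $\hat X$, if there are any, are of type $\cA_1$;
\item[(C)] $\hat X$ has a singular point $P$ not of type $\cA_1$, and the hypersurface $Y_P\subset\PP^4$ given by \eqref{eq:YP} is a smooth cubic.
\end{itemize}
The second condition concerns only Nos.~6 and~7 below.

\begin{theorem}\label{thm:main}
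\leavevmode
\begin{enumerate}
\item A Fano threefold from the following table is nonrational if and only if it satisfies the condition in the last column.
\item A Fano threefold of genus $g\ge6$ is nonrational if and only if it is a projection of a Fano threefold from the table that satisfies this condition.
\end{enumerate}
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|p{0.6\textwidth}|c}
No.&$g$&$r$&description&condition\\\hline
1&13&1&cubic in $\PP^4$&smooth\\
2&8&1&$X_{14}\subset\PP^9$&smooth\\
3&8&2&image of a smooth cubic under the system of cubic sections that are singular along two skew lines&none\\
4&9&1&quartic double solid&(A)\\
5&7&2&Verra threefold&(A)\\
6&7&3&double cover of $(\PP^1)^3$ branched in a divisor of tridegree $(2,2,2)$&(A) or (C)\\
7&7&4&anticanonical image of a divisor of class $3M-3F$ on the scroll $\FF[3,1,1,0]$&(A) or (C)\\
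8&6&1&$X_{10}\subset\PP^7$&(A)\\
9&6&2&intersection of quadrics $X_{10}\subset\PP^7$ with a pencil of surfaces of degree $4$&(A)
\end{tabular}
\end{center}
\medskip

The alternative (C) does occur, see Example~\ref{ex:C}. For $g\ge7$ we also list the projections.

\begin{theorem}\label{thm:list}
A nonrational Fano threefold of genus $g\ge7$ is one of the following:
\begin{enumerate}
\item a smooth cubic $(g=13)$, or its image under the system of quadrics through a line $(g=10)$, a conic $(g=8)$ or a plane cubic $(g=7)$;
\item a smooth threefold No.~$2$ or a threefold No.~$3$ $(g=8)$;
\item a quartic double solid $(g=9)$, or a double cover of the blowup of $\PP^3$ at a point, branched in an anticanonical divisor $(g=8)$;
\item a Verra threefold, a double cover of $(\PP^1)^3$ branched in a divisor of tridegree $(2,2,2)$, or a threefold No.~$7$ $(g=7)$.
\end{enumerate}
\end{theorem}

In particular, the bound on the genus in \cite[Theorem~1.1(v)]{P1} holds without $\QQ$-factoriality.

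\begin{corollary}\label{cor:prime}
Let $X$ be a nonrational Fano threefold with $\Pic(X)=\ZZ\cdot K_X$. Then either $g\le6$, or $g=8$ and $X$ is birational to a smooth cubic.
\end{corollary}

In genus $5$ the answer involves the number $P_2(\alpha)$ defined in~\ref{cb:setup}, which is computed by resolving the singularities of a plane curve.

\begin{theorem}\label{thm:five}
Let $X$ be a Fano threefold of genus $5$ that is not a factorial double Veronese cone.
\begin{enumerate}
\item If $-K_X$ is not very ample, then $X$ is rational or is a projection of a Fano threefold of genus $9$, to which Theorem~\ref{thm:main} applies.
\item If $-K_X$ is very ample, then the equations of $X$ define a family of quadratic forms of odd rank over $\PP^2$, with discriminant of degree $7$. Let $\alpha$ be the Brauer class of its even Clifford algebra. Then $X$ is nonrational if and only if either $P_2(\alpha)>0$, or $\alpha$ is Cremona equivalent to the class of a standard conic bundle over $\PP^2$ with quintic discriminant and odd theta-characteristic.
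\end{enumerate}
\end{theorem}

Smooth double Veronese cones are nonrational \cite{Gr}. We do not decide the singular factorial ones, and they are the only varieties with $g\ge5$ left out. We do not treat $g\le4$.

Our assertions of nonrationality rest on the classical results \cite{CG}, \cite{Be}, \cite{Sh}, \cite{Vo} and on the two recent preprints \cite{CKPZ} and \cite{CCKKM}. The ``only if'' parts of Theorem~\ref{thm:main}, Theorem~\ref{thm:list} and Corollary~\ref{cor:prime} do not use these preprints.

\section{Preliminaries}
\subsection{Set-up}\label{setup}
We write $H$ for $-K_X$ and for its pull-backs. The \emph{degree} of a surface $D\subset X$ is $H^2\cdot D$. A \emph{pencil} is a one-dimensional linear system with irreducible general member.

The scroll $\FF[d_1,\dots,d_n]$, $d_1\ge\dots\ge d_n\ge0$, has tautological class $M$, fiber $F$ and coordinates $t_0,t_1;x_1,\dots,x_n$. In an equation of class $aM-bF$ the coefficient of $x_{i_1}\cdots x_{i_a}$ is a form in $t$ of degree $d_{i_1}+\dots+d_{i_a}-b$. If $d_1>d_2$, then putting $x_1=1$ identifies the open set $x_1\ne0$ with the open set $(t_0,t_1)\neq0$ of $\PP(1,1,d_1-d_2,\dots,d_1-d_n)$. We denote by $p_n$ the last coordinate point of a fiber.

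\subsection{Singularities}\label{sing}
A terminal Gorenstein singularity is an isolated hypersurface double point, and $\QQ$-Cartier Weil divisors on it are Cartier \cite[\S2]{P1}. It is of type $\cA_1$ if the quadratic part of its equation has rank at least $3$. It is then given by $x^2+y^2+z^2+w^n=0$. Its blowup has an irreducible exceptional divisor and is smooth or again of type $\cA_1$.

Any two choices of $\hat X$ are connected by flops, and flops preserve the analytic types of singular points \cite{Ko}. So (A) does not depend on this choice.

\subsection{Rationality}\label{rat}
A rationally connected threefold is rational in each of the following standard situations:
\begin{itemize}
\item it has a rational map whose general fibers are linear spaces of positive dimension;
\item it is birational to a fibration over $\PP^1$ into del Pezzo surfaces of degree $\ge5$;
\item it is a hypersurface of degree $\le3$ in $\PP^4$ other than a smooth cubic.
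\end{itemize}
The next lemma isolates an argument from \cite[\S5]{P1}, which is based on \cite{Al} and \cite{CF}.

\begin{lemma}\label{lem:key}
Let $X$ be a nonrational Fano threefold and let $H\sim A+B$, where $B\ne0$ is effective and $|A|$ defines a birational map onto its image. Then $h^0(A)=5$ and the image is a smooth cubic.
\end{lemma}

\begin{proof}
Pass to a resolution on which the moving part $\AAA$ of $|A|$ is free. The class $K+\AAA$ is not pseudoeffective. So the $(K+\AAA)$-MMP ends with a terminal pair $(U,\AAA)$ and a Mori fiber space $U\to Z$ on which $L=-(K_U+\AAA)$ is relatively ample. A general $A\in\AAA$ is smooth and lies in the smooth locus of $U$ \cite[Lemma~1.22]{Al}. It is relatively ample, since $\AAA$ defines a birational map.

If $\dim Z=2$, then $A$ is a rational section. If $\dim Z=1$, then a general fiber has no $(-1)$-curves. In both cases $U$ is rational. Hence $Z$ is a point and $A$ is a del Pezzo surface with $L|_A=-K_A$. Taking a pencil in $\AAA$, we see that $K_A^2\le4$.

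Intersecting with a $(-1)$-curve of $A$ gives $A\equiv aL$ for an integer $a>0$. By Kawamata--Viehweg vanishing and duality, $H^1(U,nL)=0$ for all $n\in\ZZ$. Therefore the nonzero section of $\OOO_A(A-aL)\simeq\OOO_A$ lifts to $U$, and $A\sim aL$. Moreover, the quotient of $\bigoplus H^0(U,nL)$ by the equation of $A$ is the anticanonical ring of $A$. So $U$ is one of
\[
U_{2,2}\subset\PP(1^5,a),\quad U_3\subset\PP(1^4,a),\quad U_4\subset\PP(1^3,2,a),\quad U_6\subset\PP(1^2,2,3,a).
\]
The first is an intersection of two quadrics, a quadric or a cone, so it is rational. If $2a\ge\delta$, then after a change of coordinates the equation of $U_\delta$ is at most linear in one variable, so $U_\delta$ is rational. For $U_4$ with $a=1$ and $U_6$ with $a\le2$, the map given by $|aL|$ factors through a double cover. Thus $U$ is a cubic in $\PP^4$ and $\AAA\subset|\OOO_U(1)|$. Since $U$ is nonrational, it is smooth and $\AAA$ is complete.
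\end{proof}

We use the classification of extremal rays \cite{Cu} and two results of Prokhorov.

\begin{theorem}[{\cite[Theorem~3.1 with its proof, and Theorem~6.1]{P1}}]\label{thm:P}
Let $X$ be a Fano threefold.
\begin{enumerate}
\item Suppose that $X$ contains no surface of degree $1$, and let $\hat X\to\hat X_1$ be a divisorial extremal contraction. Then it is the blowup of a point or of an irreducible curve, and $\hat X_1$ is a small $\QQ$-factorialization of a Fano threefold $X_1$ with $g(X_1)>g(X)$.
\item If $X$ is nonrational, $r=1$ and $g\ge7$, then $X$ is a smooth cubic, a quartic double solid or a smooth threefold of genus $8$.
\end{enumerate}
\end{theorem}

In (i) the threefold $X$ is a projection of $X_1$. Note that if $X$ is a projection of any $X_1$ with $g(X_1)>g(X)$, then $X\dashrightarrow X_1$ contracts a divisor, so $r(X_1)<r(X)$. We call $X$ \emph{minimal} if every prime divisor on $X$ has a multiple that moves.

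\begin{lemma}\label{lem:min}
A Fano threefold $X$ is minimal if and only if no $\hat X$ has a divisorial extremal contraction. If $X$ is minimal and $\hat X\to Z$ is a morphism onto a smooth surface with general fiber $\PP^1$, then $r=\rk\Pic(Z)+1$.
\end{lemma}

\begin{proof}
No multiple of an exceptional divisor moves. Conversely, suppose that no multiple of a prime divisor $D$ moves. Since $\hat X$ is a weak Fano threefold, we can run the $D$-MMP, and nef divisors are semiample. There are no small $K$-negative contractions \cite{Cu}, so each small step is a flop over $X$. As $D$ cannot become nef, we reach a divisorial contraction.

For the last assertion, $\Cl(\hat X)_\QQ$ is spanned by $H$ and the vertical prime divisors. All but finitely many of these divisors are pull-backs of curves. So one with a moving multiple is $\QQ$-linearly equivalent to a pull-back.
\end{proof}

\begin{lemma}\label{lem:solid}
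Let $|H|$ be free, and let $X_1\subset\PP(1^4,2)$ be a hypersurface $w^2=f_4$. Suppose that the complement of a subset of dimension $\le1$ in $X_1$ is isomorphic to an open subset of $X$. Then $X_1$ has terminal singularities, and $X$ is a projection of $X_1$.
\end{lemma}

\begin{proof}
The variety $X_1$ is normal and Gorenstein. Let $E$ be an exceptional divisor over $X_1$. The transform $S_1$ of a general member of $|H|$ is anticanonical, so $a(E,X_1)=a(E,X)+\operatorname{ord}_E S_1$. If this number is not positive, then $E$ is a divisor on $X$, and the map given by the transform of $|H|$ is defined at the generic point of the center of $E$ on $X_1$. Then $|H|$ contracts $E$, although $H$ is ample.
\end{proof}

\subsection{Anticanonical divisor}\label{anti}
Let $g\ge5$. A general $S\in|H|$ is a smooth K3 surface in the smooth locus of $X$. For the map $\Phi$ given by $|H|$ there are four possibilities.
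\begin{itemize}
\item[(a)] The base locus of $|H|$ is a smooth rational curve $B$, and $|H|$ cuts out $B+|gC|$ on $S$, where $|C|$ is an elliptic pencil and $B\cdot C=1$. The image of $\Phi$ is a rational normal surface scroll of degree $g$.
\item[(b)] $X$ is \emph{hyperelliptic}: $\Phi$ is a double cover of a rational normal scroll of degree $g-1$, or of the cone over the Veronese surface. In the latter case $g=5$ and $X$ is a \emph{double Veronese cone}.
\item[(c)] $X$ is \emph{trigonal}: $\Phi$ is an embedding, and $X$ lies on a four-dimensional rational normal scroll of degree $g-2$ whose fibers cut out cubic surfaces.
\item[(d)] $\Phi$ embeds $X$ as a projectively normal \emph{intersection of quadrics}.
\end{itemize}
The scrolls may be cones. This division follows from \cite{SD}; see \cite{PCS} and the opening steps of the proofs in \cite[\S4]{P1}, which do not use the Picard number. A cone over the Veronese surface does not occur in (c) because $H|_S$ is ample \cite[Theorem~7.2]{SD}.

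\begin{lemma}\label{lem:small}
Let $X$ be an intersection of quadrics and let $\Pi\subset X$ be a plane or an irreducible quadric surface. On a suitable $\hat X$ the system $|H-\Pi|$, which defines the projection from the span of $\Pi$, is free.
\end{lemma}

\begin{proof}
The linear forms vanishing on $\Pi$ generate its ideal sheaf in $X$. This sheaf is invertible outside a finite set. It is locally generated by two elements, because $\Pi$ is a local complete intersection and $X$ has embedding dimension at most $4$. So its blowup is small, and we take a $\QQ$-factorialization of the normalized blowup.
\end{proof}

\begin{example}\label{ex:verra}
Let $X\subset\PP^8$ be an intersection of quadrics of genus $7$. Suppose that $X\subset W$, where $W$ is $\PP^2\times\PP^2$ or the cone over an irreducible hyperplane section of it. Take a quadric $Q$ containing $X$ but not $W$. Comparing degrees gives $X=W\cap Q$, so $X$ is a Verra threefold. Having hypersurface singularities, $X$ misses the vertex of the cone.

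Now let $f$ be a quartic form on $\PP^3$ that is singular at distinct points $o_1,\dots,o_k$. Denote by $X(f;o_1,\dots,o_k)$ the image of $\{w^2=f\}$ under the map given by $w$ and the quadrics through these points. Then $X(f;o_1)$ is a double cover of the blowup of $\PP^3$ at $o_1$, branched in an anticanonical divisor. The quadrics through $o_1$ and $o_2$ are spanned by products of a linear form vanishing at $o_1$ and one vanishing at $o_2$. Hence $X(f;o_1,o_2)$ lies on a cone $W$ as above.
\end{example}

\section{Conic bundles}
\subsection{Set-up}\label{cb:setup}
Let $V\dashrightarrow Z$ be a fibration over a rational surface whose generic fiber is a smooth conic. Let $\alpha\in\operatorname{Br}\CC(Z)$ be the class of this conic. For a smooth model $Z$ denote by $\Delta=\Delta(Z)$ the ramification curve of $\alpha$.

Let $\sigma\colon Z'\to Z$ be the blowup of a point $p$, with exceptional curve $E$. Put $m_p=\operatorname{mult}_p\Delta$. Put $\varepsilon_p=1$ if $E\subset\Delta(Z')$, and $\varepsilon_p=0$ otherwise. Then
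\begin{equation}\label{eq:blow}
2K_{Z'}+\Delta(Z')=\sigma^*(2K_Z+\Delta)+(2-m_p+\varepsilon_p)E.
\end{equation}
If $m_p\le2$, the pair $(Z,\frac12\Delta)$ is canonical at $p$. So the number
\[
P_2(\alpha)=h^0(Z,2K_Z+\Delta(Z))
\]
is the same for all smooth projective models on which $\Delta$ has at most double points. These include the bases of the standard models of $V$, which exist by \cite{Sa}.

\begin{theorem}\label{thm:cb}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Is}, \cite[Proposition~5.6]{P4}.)} If some smooth projective model $Z$ has a free pencil of rational curves $C$ with $\Delta(Z)\cdot C\le3$, then $V$ is rational.
\item \textup{(\cite[Theorem~A]{CKPZ}.)} If $P_2(\alpha)>0$, then $V$ is nonrational.
\item \textup{(\cite{Is}, \cite{Sh}, see \cite[\S\S8--9]{P4}.)} If $P_2(\alpha)=0$, then $V$ is nonrational exactly when it is fiberwise birational to a standard conic bundle over $\PP^2$ with quintic discriminant and odd theta-characteristic.
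\end{enumerate}
\end{theorem}

The following computation explains condition (A). It is close to the description of canonical orders in \cite{CHI}; for nodes compare \cite{CPS}.

\begin{lemma}\label{lem:local}
Let $V\to Z$ be a flat conic bundle over a smooth, not necessarily projective, surface. Assume that $V$ has isolated singularities and that the discriminant divisor equals $\Delta$.
\begin{enumerate}
\item If $V$ has a singular point over $p$, then $m_p-\varepsilon_p\ge2$. If this point is not of type $\cA_1$, then $m_p-\varepsilon_p\ge3$.
\item If all singular points of $V$ are of type $\cA_1$, then $2K_{Z'}+\Delta(Z')\ge\sigma^*(2K_Z+\Delta)$ for every composition of point blowups $\sigma\colon Z'\to Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with formal coordinates $u,v$ at $p\in\Delta$. Subscripts denote homogeneous parts.

If the fiber over $p$ is a pair of lines, then $V$ is given by $xy=D(u,v)z^2$. There is a local section, so $\varepsilon_p=0$. The point $(0:0:1)$ is singular exactly when $m_p\ge2$, and it is then of type $\cA_1$ exactly when $m_p=2$.

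If the fiber is a double line, then $V$ is given by
\[
x^2=ay^2+2byz+cz^2,\qquad a,b,c\in(u,v),
\]
and $\Delta$ by $b^2=ac$. Suppose first that $b_1^2\ne a_1c_1$. Then $m_p=2$, and the residue of $\alpha$ along $E$ is the class of $b_1^2-a_1c_1$. If there is a singular point, move it to $(0:0:1)$. Then $c_1=0$ and $b_1\ne0$, so $\varepsilon_p=0$. The quadratic part $x^2-2b_1y-c_2$ has rank at least $3$.

Suppose next that $b_1^2=a_1c_1$. A linear space of squares of linear forms has dimension at most $1$, so we may assume that $b_1=c_1=0$. Then $a_1\ne0$, since the singularities are isolated. The only singular point on the fiber is $(0:0:1)$, with quadratic part $x^2-c_2$. If $c_2=0$, then $m_p\ge4$. Otherwise $m_p=3$ and the residue along $E$ is the class of $c_2$. So $\varepsilon_p=1$ exactly when $c_2$ is nondegenerate, that is, when the point is of type $\cA_1$. This proves (i).

Call $p$ \emph{special} if $\alpha$ has a local model as above, with discriminant $\Delta$, such that $a_1\ne0$, $b_1=c_1=0$ and $c_2$ is nondegenerate. Under the hypothesis of (ii), every point is special or has $m_p\le2$. Over the latter points the inequality holds by~\ref{cb:setup}. At a special point the coefficient of $E$ in \eqref{eq:blow} is zero. By induction it suffices to show that every point of $E$ is again special or has multiplicity at most $2$.

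We may take $a=u$. The tangent cone of $\Delta$ is $uc_2=0$. So a point of $E$ has multiplicity greater than $2$ on $\Delta(Z')$ only if $u$ divides $c_2$ and the point is the direction $u=0$. Put $u=u'v$, $b=v^2b'$, $c=v^2c'$ and $z'=vz$. We obtain the model
\[
x^2=c'z'^2+2vb'yz'+u'vy^2,
\]
whose discriminant $v(vb'^2-u'c')$ defines $\Delta(Z')$. The function $c'$ vanishes at the origin to order $1$. If $b'(0)\ne0$, the multiplicity is $2$. Otherwise the origin is special.
\end{proof}

\begin{corollary}\label{cor:cb}
Let $V\to Z$ be an extremal Mori contraction of a rationally connected threefold with terminal factorial singularities onto a surface. Then its discriminant divisor is $\Delta$, and the following holds.
\begin{enumerate}
\item If $\Delta\sim-2K_Z$ and all singular points of $V$ are of type $\cA_1$, then $V$ is nonrational.
\item Let $Z=\PP^2$ and $d=\deg\Delta$. Then $V$ is rational if $d\le4$, or if $d=5$ and $V$ is singular, or if $d=6$ and $V$ has a singular point not of type $\cA_1$.
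\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{Cu}, $Z$ is smooth and $V\to Z$ is a flat conic bundle. The discriminant is reduced because the singularities of $V$ are isolated. It equals $\Delta$ because preimages of irreducible curves are irreducible. In (i), Lemma~\ref{lem:local} gives $P_2(\alpha)=1$. In (ii), blow up a point $p$. A general line through $p$ then meets the ramification curve in $d-m_p+\varepsilon_p$ points. For $d\le4$ take a general point of $\Delta$ (any point if $\Delta=\varnothing$), and otherwise take the image of the singular point. Theorem~\ref{thm:cb} gives both assertions.
\end{proof}

If $Z=\PP^2$ and $N$ is the pull-back of a line, then $K_V^2\cdot N=12-d$, see \cite[Lemma~3.11]{P4}.

\section{Projective models}
In this section $g\ge5$ and the Picard number is arbitrary. The computations on scrolls follow the methods of \cite[\S4]{P1}, \cite{PCS}, \cite{Sc} and \cite{Ta}.

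\begin{lemma}\label{lem:pencil}
Let $|F|$ be a pencil of degree $d$ on $X$ that cuts out an elliptic pencil on $S$. Let $\tilde X$ be the normalization of its graph. Then $\tilde X\to X$ is small, and a general fiber of $\pi\colon\tilde X\to\PP^1$ is a smooth del Pezzo surface of degree $d$. The hypothesis on $S$ holds if $|H|$ is free and $d^2<4g-4$.
\end{lemma}

\begin{proof}
The base locus misses $S$, so it is finite. Hence $\tilde X\to X$ is small, $\tilde X$ is terminal and $-K_{\tilde X}=H$. A general fiber is smooth and $H$ is ample on it. For the last assertion, $F|_S$ is an irreducible moving curve, so $(F|_S)^2$ is even and nonnegative. The Hodge index theorem gives $(2g-2)(F|_S)^2\le d^2$, whence $(F|_S)^2=0$.
\end{proof}

\begin{proposition}[cf.\ \cite{JR}]\label{prop:free}
The system $|H|$ is free.
\end{proposition}

\begin{proof}
In case \ref{anti}(a), the scroll $\Phi(X)$ is of type $\FF[a,b]$ with $a+b=g$, so $a\ge3$. Its ruling gives a system $|F|$ without fixed components such that $H\sim aF+D$ and $D\ge0$. On $S$ it cuts out $|C|+kB$. From $1=H\cdot C\ge aF\cdot C=ak$ we get $k=0$. So Lemma~\ref{lem:pencil} applies with $d=1$.

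We now argue as in \cite{Ji}. On a general fiber of $\pi$, the divisor $D$ cuts out an irreducible curve of arithmetic genus $1$, whose log canonical threshold is at least $5/6$. Put $\Theta=F_1+F_2+\frac23D$, where $F_1$ and $F_2$ are distinct fibers. The non-klt locus of $(\tilde X,\Theta)$ contains $F_1$ and $F_2$ and misses a general fiber. But $-(K_{\tilde X}+\Theta)\equiv\frac13H+(\frac23a-2)F$ is nef and big. This contradicts the connectedness theorem \cite[Theorem~5.48]{KM}.
\end{proof}

\begin{proposition}\label{prop:hyp}
A nonrational hyperelliptic $X$ has genus $5$. It is a double Veronese cone or a projection of a quartic double solid.
\end{proposition}

\begin{proof}
Suppose that $\Phi(X)$ is a scroll. The preimage of a general fiber is irreducible, since $S$ is not covered by rational curves. By Lemma~\ref{lem:pencil} we obtain a double cover $\tilde X\to\FF[d_1,d_2,d_3]$, where $\sum d_i=g-1\ge4$. Its branch divisor has class $4M-2(g-3)F$ and cuts a smooth quartic on a general fiber.

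This quartic is not singular at $p_3$ and does not contain the line $x_1=0$. So the coefficients of $x_1x_3^3$ and $x_2^4$ have nonnegative degrees:
\[
d_1+2d_2-d_3\le4,\qquad d_1-d_2+d_3\le2.
\]
The solutions are $(2,2,2)$ and $(2,1,1)$. In the first case the coefficients are constant, so $\tilde X$ is a product and is rational. In the second case put $x_1=1$ and apply Lemma~\ref{lem:solid}.
\end{proof}

\begin{proposition}\label{prop:trig}
Let $X$ be trigonal, and assume that $g=5$ or that $X$ is nonrational. Then $\tilde X$ is a divisor of class $3M-(g-4)F$ on one of the scrolls
\[
\FF[1,1,1,0],\qquad\FF[2,1,1,0],\qquad\FF[3,1,1,0],\qquad\FF[2,1,1,1],
\]
where $g=5,6,7,7$ respectively. In the second case $X$ is a projection of a quartic double solid. In the last case it is the projection of a smooth cubic given by the quadrics through a plane cubic.
\end{proposition}

\begin{proof}
As before, Lemma~\ref{lem:pencil} applies to the cubic surfaces on $X$. The graph is a divisor on $\FF[d_1,\dots,d_4]$, where $\sum d_i=g-2$. It is smooth in codimension $1$, so it equals $\tilde X$. Its class is determined by $H^3=2g-2$.

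Let $d_4=0$. Then $p_4$ lies on every fiber, and smoothness at $p_4$ requires $d_1\ge g-4$, that is, $d_2+d_3\le2$. If $d_3=0$, then all members of the pencil contain the same line $x_1=x_2=0$, contrary to Lemma~\ref{lem:pencil}. So $d_2=d_3=1$. The equation is not divisible by $x_1$, hence $g-4\le3$. For $\FF[2,1,1,0]$ put $x_1=1$, complete the square in $x_4$ and apply Lemma~\ref{lem:solid}.

Let $d_4>0$, so that $g\ge6$. If $d_1=1$, the equation is linear in $t$ and $X$ is rational. Otherwise $|H-F|$ defines a birational map and $h^0(H-F)=g-2$. Lemma~\ref{lem:key} gives $g=7$. Putting $x_1=1$ we get a cubic in $\PP^4$, and $|H|$ becomes the system of quadrics through the plane $t_0=t_1=0$.
\end{proof}

\begin{proposition}\label{prop:quartic}
Let $X$ be an intersection of quadrics with a pencil of degree at most $4$.
\begin{enumerate}
\item If $g=6$, then some $\hat X$ has a morphism onto $\PP^2$ with general fiber $\PP^1$, and the pull-back $N$ of a line satisfies $H^2\cdot N=6$.
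\item Let $g\ge7$ and let $X$ be nonrational. Then $X$ is the projection of a smooth cubic given by the quadrics through a conic, or a double cover of $(\PP^1)^3$ branched in tridegree $(2,2,2)$, or a Verra threefold that is a projection of a quartic double solid.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:pencil}. Since $S$ contains no plane cubics, the degree is $4$, and a general member spans $\PP^4$. So $\EEE=\pi_*\OOO(H)=\bigoplus\OOO(e_i)$ with $e_1\ge\dots\ge e_5\ge0$ and $\sum e_i=g-3$.

The image of $\operatorname{Sym}^2\EEE\to\pi_*\OOO(2H)$ is globally generated of rank $13$. By projective normality it has $h^0(2H)=5g$ sections, so its degree is $5g-13$. Since $\deg\operatorname{Sym}^2\EEE=6(g-3)$, the kernel is $\OOO(b_1)\oplus\OOO(b_2)$ with
\[
b_1\ge b_2,\qquad b_1+b_2=g-5.
\]
Thus a general fiber is cut out in $\FF[e_1,\dots,e_5]$ by two equations $Q_k$ of class $2M-b_kF$. It is smooth, so $\rk Q_1\ge4$. This forces
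\begin{equation}\label{eq:rank}
e_1+e_4\ge b_1,\qquad e_2+e_3\ge b_1.
\end{equation}
Adding these gives $b_1-b_2\le2-e_5$, so $b_2\ge0$. If $e_3=0$, then on the plane $x_1=x_2=0$ the form $Q_1$ vanishes and $Q_2$ has constant coefficients. The pencil would then have a base curve. Hence $e_3>0$.

\emph{Case $g=6$.} Here $e=(1,1,1,0,0)$ and $b=(1,0)$. The net $|N|=|H-F|$ is spanned by $x_1,x_2,x_3$. Its base points on $X$ are among those of the pencil. Write $Q_1=\sum_{i\le3}x_iL_i$, where the $L_i$ are linear forms on $\PP^7$. They do not all vanish at a base point, because a general fiber of $\pi$ is smooth there. The graph of the net satisfies $\sum x_iL_i=0$, so it is small over $X$. Therefore $|N|$ is free on some $\hat X$. On $S$ we compute $H\cdot N^2=2$ and $H^2\cdot N=6$. The first equality shows that the morphism is surjective with general fiber $\PP^1$.

\emph{Case $g\ge7$, $b_2>0$.} Suppose that $e_5>0$. If $e_1=1$, then $b=(2,1)$ and $X$ is birational to the quadric $\{Q_1=0\}\subset\PP^4$. If $e_1>1$, then $|H-F|$ is birational and $h^0(H-F)=g-3\ge6$, contrary to Lemma~\ref{lem:key}.

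So $e_5=0$, and $p_5$ lies on every fiber. Smoothness at $p_5$ gives $e_1\ge b_1$ and $e_2\ge b_2$. Also $e_4>0$, since otherwise the pencil has a base line. As $\sum e_i=b_1+b_2+2$, we get $e=(b_1,b_2,1,1,0)$. If $g=7$, both equations are linear in $t_0,t_1,x_5$, and $X$ is rational. If $g\ge8$, then $|H-F|$ separates the fibers and projects each from $p_5$, so it is birational. By Lemma~\ref{lem:key}, $g=8$ and $b=(2,1)$.

Put $x_1=1$. Then $Q_1=x_5+q$, where $q$ is a quadratic form in $t_0,t_1,x_2,x_3,x_4$, and every monomial of $Q_2$ involves $t_0$, $t_1$ or $x_5$. Eliminating $x_5$ gives a cubic in $\PP^4$ that contains the conic $t_0=t_1=q=0$. The system $|H|$ becomes the system of quadrics through this conic.

\emph{Case $g\ge7$, $b_2=0$.} Here $g=7$, $b_1=2$, $e_5=0$, and \eqref{eq:rank} consists of equalities. So $e=(1,1,1,1,0)$ or $(2,1,1,0,0)$. In both cases $Q_1=x_1x_4+x_2x_3$ in suitable coordinates. Its vertex $p_5$ does not lie on a smooth fiber, so we may assume that $Q_2=x_5^2-f(t;x_1,\dots,x_4)$.

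In the first case $\tilde X$ is a double cover of $(\PP^1)^3$ branched in tridegree $(2,2,2)$. The divisor $H$ is ample on it, so $\tilde X=X$. In the second case put $x_1=1$ and eliminate $x_4$. By Lemma~\ref{lem:solid}, $X$ is a projection of the quartic double solid $x_5^2=f$. It equals $X(f;o_1,o_2)$, where $\{o_1,o_2\}=\{t_0=t_1=x_2x_3=0\}$. By Example~\ref{ex:verra} it is a Verra threefold.
\end{proof}

\section{Fano threefolds with a plane or with two conic bundles}
In this section $X$ is a nonrational intersection of quadrics of genus $g\ge6$.

\begin{proposition}[cf.\ {\cite[Theorem~5.1]{P1}}, \cite{Ci}]\label{prop:plane}
If $X$ contains a plane $\Pi$, then $g=6$ and $X$ is a projection of a smooth cubic.
\end{proposition}

\begin{proof}
The projection from $\Pi$ has linear fibers, so it is birational onto its image. Since $h^0(H-\Pi)=g-1$, Lemma~\ref{lem:key} shows that $g=6$ and that the image is a smooth cubic. By Lemma~\ref{lem:small} the map is a morphism on some $\hat X$. Hence its inverse contracts no divisors.
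\end{proof}

The threefolds No.~3 were discovered in \cite{P2}, where a general one is constructed from two skew lines. We need this description for all of them.

\begin{proposition}\label{prop:CC}
Suppose that $X$ is minimal, $r\ge2$, and $X$ has no pencil of degree at most $4$. Then $X$ is a threefold No.~$5$ or No.~$3$. In the latter case $X$ has exactly one singular point, and the projection from it maps $X$ onto a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$.
\end{proposition}

\begin{proof}
Every Mori contraction of every $\hat X$ is a fibration. Its base is $\PP^2$, since otherwise $\hat X$ has a del Pezzo fibration over $\PP^1$, of degree at most $4$ by~\ref{rat}. So $r=2$. There are two such conic bundles: both on $X$ if $X$ is factorial, and one on each of the two small $\QQ$-factorializations otherwise.

Let $N$ and $N'$ be the pull-backs of lines, and let $d$ be the degree of the first discriminant. By Corollary~\ref{cor:cb}, $d\ge5$. Neither bundle has a multisection of odd degree, so $\Cl(X)=\ZZ H\oplus\ZZ N=\ZZ H\oplus\ZZ N'$. As $H$ lies between $N$ and $N'$, we have $N+N'=aH$ with $a>0$. The equalities $H\cdot N^2=H\cdot N'^2=2$ give $a(g-1)=12-d$. Thus
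\[
H=N+N',\qquad(g,d)=(6,7),\ (7,6)\ \text{or}\ (8,5).
\]
For $g=6$ the class $(H-2N)|_S$ has square $-2$ and degree $0$. This is impossible by Riemann--Roch, since $H$ is ample.

Let $X'$ be the image of the map $\psi\colon X\dashrightarrow\PP^2\times\PP^2$ given by $|N|$ and $|N'|$. Each net is free and has degree $2$ on a general fiber of the other. So either $\psi$ is birational and $X'$ has bidegree $(2,2)$, or $\deg\psi=2$ and $X'$ has bidegree $(1,1)$. If $g=7$, then in both cases $X$ is a Verra threefold by Example~\ref{ex:verra}.

Let $g=8$, so that $H\cdot N\cdot N'=5$. Suppose that $X'$ has bidegree $(1,1)$. If $X'$ is smooth, its two hyperplane classes satisfy $h_1^2-h_1h_2+h_2^2=0$, and pulling back to $S$ gives $2-5+2=0$. If $X'$ is singular, then a subpencil of $|N|$ and a subpencil of $|N'|$ define the same map. They have no fixed components, so $N=N'$. Both conclusions are absurd.

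Thus $\psi$ is a birational projection of $X_{14}\subset\PP^9$ onto $X'_{12}\subset\PP^8$ from a double point $P$. By Corollary~\ref{cor:cb}, $\hat X$ is smooth. Hence $N$ is not Cartier at any singular point of $X$, and every such point is a base point of $\psi$. So $P$ is the only one.

The threefold $X'$ contains the projectivized tangent cone at $P$. It contains no plane, since a plane would be a section of one of its two projections. So this cone is an irreducible quadric surface in $\PP^2\times\PP^2$, that is, a product of two lines. Take these as the lines at infinity. Then the affine equation of $X'$ has degree at most $3$. Its projective closure is therefore a smooth cubic $Y\subset\PP^4$, and $Y\dashrightarrow X'$ is the product of the projections from two skew lines $l_1,l_2\subset Y$ at infinity.

Let $\hat Y$ be the blowup of these lines, with exceptional divisors $E_1,E_2$, and let $h$ be the hyperplane class. Let $\Pi\sim h-E_1-E_2$ be the transform of the irreducible surface at infinity. One computes
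\[
K_{\hat Y}^2\cdot\Pi=2,\qquad-K_{\hat Y}\cdot\Pi^2=-2,\qquad h^0(-K_{\hat Y})=9.
\]
The anticanonical morphism $\hat Y\to X'$ contracts only lines meeting both $l_i$, and these lie in $\Pi$. So it is small. Consequently $\Pi$ is the exceptional divisor of the blowup of $P$, which has discrepancy $1$, and every other prime divisor of $\hat Y$ is a divisor on $X$. This gives
\[
H^0(X,H)\subset H^0(\hat Y,-K_{\hat Y}+\Pi)=H^0(\hat Y,3h-2E_1-2E_2).
\]
On $\Pi$ the class $-K_{\hat Y}+\Pi$ is orthogonal to the nef and big class $-K_{\hat Y}$, so it has at most one section up to a scalar. The space on the right thus has dimension at most $10$, and the inclusion is an equality.
\end{proof}

\section{The rationality criterion}
We first prove Theorem~\ref{thm:main}(i), going through the table.

\subsection{Nos.~1, 2 and 3}
A smooth cubic is nonrational \cite{CG}. Smooth threefolds No.~2 are birational to smooth cubics \cite{IP}, and so are all threefolds No.~3. Singular threefolds Nos.~1 and~2 are rational by Theorem~\ref{thm:P}(ii).

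\subsection{Nos.~5 and 9}
Some $\hat X$ has a morphism to $\PP^2$ with general fiber $\PP^1$ and $H^2\cdot N=6$. For No.~5 it is a projection to a factor, and for No.~9 it is given by Proposition~\ref{prop:quartic}(i). Since $r=2$, this morphism is extremal, and $d=6$. Corollary~\ref{cor:cb} gives the criterion.

\subsection{No.~4}
A smooth quartic double solid is nonrational \cite{Vo}. Given a singular point $P$, write the equation as $w^2=f_2x_0^2+2f_3x_0+f_4$, where the $f_i$ are forms in $x_1,x_2,x_3$. If $P$ is not of type $\cA_1$, then $f_2$ is a square. This conic over $\CC(\PP^2)$ then has a rational point, and $X$ is rational. If (A) holds, the blowup of $P$ is a factorial threefold with only $\cA_1$ points. It is an extremal conic bundle over $\PP^2$ with sextic discriminant $f_3^2=f_2f_4$, so it is nonrational by Corollary~\ref{cor:cb}.

\subsection{No.~8}
A smooth $X$ is a Gushel--Mukai threefold. Every smooth ordinary Gushel--Mukai threefold is nonrational \cite{CCKKM}. Every smooth special one has an ordinary period partner, to which it is birational \cite[\S4]{DK}.

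Let $P\in X$ be singular. For a $\cA_1$ point the construction below is the link of \cite[Theorem~2]{P3}. Since $\Cl(X)=\ZZ H$, every surface on $X$ has degree at least $10$ and spans at least a hyperplane. In particular, $X$ is an intersection of quadrics. The projection from $P$ maps it birationally onto a threefold $X'\subset\PP^6$ of degree $8$, which contains the projectivized tangent cone $E$.

The space of quadrics through $X$ has dimension $6$, and those singular at $P$ form a net. This gives a net of quadrics through $X'$. Suppose that $X'$ lies in a four-dimensional component of its base locus. That component is nondegenerate of degree less than $4$, so it is a cubic scroll. Then $X'$ is swept out by surfaces lying in three-dimensional linear spaces, and $X$ contains a surface lying in a $\PP^4$. This is impossible. So $X'$ is a component of the base locus, and by B\'ezout's theorem it is a complete intersection of three quadrics.

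If $P$ is not of type $\cA_1$, then $E$ contains a plane. The projection $X'\dashrightarrow\PP^3$ from this plane has linear fibers, so $X$ is rational.

Suppose that (A) holds. The blowup of $P$ is factorial, has Picard number $2$ and has only $\cA_1$ points. Its anticanonical morphism onto $X'$ contracts only the lines through $P$. They are finite in number, because they lie in the four-dimensional tangent space at $P$. By adjunction the conductor of $X'$ is trivial. So $X'$ is a Fano threefold of genus $5$ with $r=2$ that satisfies (A).

By Lemma~\ref{lem:small}, the net $|N|=|-K_{X'}-E|$ is free on some $\hat X'$. On a hyperplane section of $X'$ the surface $E$ cuts out a smooth conic. This gives $-K\cdot N^2=2$ and $K^2\cdot N=6$. Thus $\hat X'\to\PP^2$ is an extremal conic bundle with $d=6$, and $X$ is nonrational by Corollary~\ref{cor:cb}.

\subsection{Nos.~6 and 7 under condition (A)}\label{no7}
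A threefold No.~6 is factorial. It is an extremal conic bundle over $\PP^1\times\PP^1$ with discriminant of bidegree $(4,4)$. So (A) implies nonrationality.

Now let $\tilde X\subset\FF[3,1,1,0]$ be as in Proposition~\ref{prop:trig}, with no assumption on $r$. Completing the square, we write its equation as
\[
x_1x_4^2=\gamma(x_2,x_3)+x_1\cdot(\text{terms in }t,x_1,x_2,x_3).
\]
The binary cubic $\gamma$ has constant coefficients. Its roots are distinct, because a general fiber is smooth. So $\tilde X$ is smooth along the divisor $x_1=0$, which has three components $R_1,R_2,R_3$. They cut three coplanar lines on a general fiber. Hence the Cartier divisors $R_1,R_2,R_3,F$ are linearly independent. It follows that $r\ge4$, and that $\tilde X=\hat X$ if $r=4$.

The open set $X^\circ=\{x_1\ne0\}$ has $\rk\Cl(X^\circ)=r-3$. Arrange that $\gamma(1,0)=0$ and put $w=x_4$. Then $X^\circ$ is the part $t\ne0$ of a sextic
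\[
w^2=ax_2^2+2bx_2+c\quad\text{in }\PP(1,1,2,2,3).
\]
Here $a,b,c$ are forms in $t_0,t_1,x_3$ of degrees $2,4,6$, and $a$ involves $x_3$.

Let $\Sigma$ be the negative section of $\FF_2$, so that $Z^\circ=\FF_2\setminus\Sigma$ is the smooth locus of $\PP(1,1,2)$. The equation $w^2=ay^2+2byz+cz^2$ defines a flat conic bundle $V\to Z^\circ$. It is the union of $X^\circ$ and the prime divisor $z=0$, along which $V$ is smooth. So $\rk\Cl(V)=r-2$, and the discriminant $D=\{b^2=ac\}$ is reduced.

Since $\gamma$ has distinct roots, $D$ is a member of $|-2K_{\FF_2}|$ disjoint from $\Sigma$. The class $\alpha$ is unramified along $\Sigma$, since its residue there is an \'etale double cover of $\PP^1$. Thus $\Delta\subset D$. The space $\Cl(V)_\QQ$ is spanned by $F$, the divisor $z=0$ and the components of the preimage of $D$. A component of a reducible preimage of a curve is independent of the first two classes. So $\Delta=D$ if and only if $r=4$.

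If $r>4$, then $\Delta$ meets a ruling of $\FF_2$ in at most $3$ points, and $X$ is rational. If $r=4$ and (A) holds, then $P_2(\alpha)=1$ by Lemma~\ref{lem:local}, and $X$ is nonrational.

\subsection{Nos.~6 and 7 when (A) fails}
Let $P\in\hat X$ be a singular point not of type $\cA_1$. We choose an affine chart of the form $w^2=\varphi(u_1,u_2,u_3)$ as follows. For No.~6 the $u_i$ are coordinates on the three factors such that $P$ lies over $(\infty,\infty,\infty)$. For No.~7 we have $P\in X^\circ$. We place it over $(t_0:t_1:x_2:x_3)=(1:0:0:0)$, and put $t_1=1$ and $u=(t_0,x_2,x_3)$.

In both cases a monomial of degree $k$ in $u$ corresponds to a monomial of order $6-k$ in the local equation of the branch divisor at $P$. That equation has order at least $2$, and its quadratic part is a square. Therefore $\varphi=q^2+c$, where $q$ is a quadratic form and $\deg c\le3$. The substitution $w=v+q$ shows that $X$ is birational to the projective closure
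\begin{equation}\label{eq:YP}
Y_P=\overline{\{v^2+2v\,q(u)=c(u)\}}\subset\PP^4.
\end{equation}
By~\ref{rat} and \cite{CG}, $X$ is nonrational exactly when $Y_P$ is a smooth cubic. This proves Theorem~\ref{thm:main}(i).

\begin{example}\label{ex:C}
Let $q$ be a general combination of $u_1u_2$, $u_1u_3$, $u_2u_3$, and let $c$ be a general polynomial of degree $3$ without the terms $u_i^3$. Then \eqref{eq:YP} is a general cubic, written in coordinates adapted to three lines through a general point. By Bertini's theorem the double cover $w^2=q^2+c$ of $(\PP^1)^3$ has exactly one singular point, of type $\cA_2$. Its map to the $(u_1,u_2)$-plane is the projection of the cubic from a general line. So $\alpha$ is ramified along a smooth quintic through the two coordinate points at infinity. On $\PP^1\times\PP^1$ this curve has bidegree $(4,4)$, so it is the whole discriminant. Hence $r=3$, and we obtain a threefold No.~6 satisfying (C).
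\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By (i), it suffices to show that a nonrational $X$ of genus $g\ge6$ is a projection of a threefold from the table. We use induction on $r$. A composition of projections is a projection, so we may assume that $X$ is not a projection of a Fano threefold of larger genus.

By Propositions~\ref{prop:free} and~\ref{prop:hyp}, $H$ is very ample. If $X$ is trigonal, then it is a threefold No.~7 by Proposition~\ref{prop:trig} and~\ref{no7}. Let $X$ be an intersection of quadrics. It contains no plane by Proposition~\ref{prop:plane}. So it is minimal, by Theorem~\ref{thm:P}(i) and Lemma~\ref{lem:min}.

If $r=1$, Theorem~\ref{thm:P}(ii) gives Nos.~1, 2, 4 or~8. If there is a pencil of degree at most $4$, Proposition~\ref{prop:quartic} and Lemma~\ref{lem:min} give No.~6 or~9. In the remaining case Proposition~\ref{prop:CC} gives No.~3 or~5.
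\end{proof}

\section{Fano threefolds of genus at least $7$}
\begin{proof}[Proof of Theorem~\ref{thm:list}]
We use induction on $r$. The preceding sections cover the cases where $X$ is trigonal, is minimal, or has a pencil of degree at most $4$. Assume that none of these holds. Since $X$ contains no plane, Theorem~\ref{thm:P}(i) gives a contraction $\hat X\to\hat X_1$, where $X_1$ is on the list and $g_1=g(X_1)\ge8$. The map $X_1\dashrightarrow X$ is a linear projection that contracts no divisors. There are three possibilities:
\begin{itemize}
\item the center of the blowup is a smooth point of $\hat X_1$, and $g=g_1-4$;
\item it is a singular point of $\hat X_1$ or a curve contracted in $X_1$; then we project from a singular point of $X_1$, and $g=g_1-1$;
\item it maps onto a curve $\Gamma\subset X_1$; then we project from the span $\langle\Gamma\rangle$, and $g=g_1-1-\dim\langle\Gamma\rangle$.
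\end{itemize}
A linear projection does not increase degrees, so $X_1$ has no pencil of degree at most $4$. In particular, $X_1$ is not obtained from a conic on a cubic, since the hyperplane sections through the conic would give such a pencil. We go through the other possibilities.

\emph{$X_1$ is a smooth cubic $Y$.} An irreducible nonplanar curve imposes at least $7$ conditions on quadrics. So the center is a plane curve, as in (i), or a point $p$. In the latter case write $Y$ as $x_0^2a_1+2x_0a_2+a_3=0$ with $p=(1:0:\dots:0)$. The quadric sections singular at $p$ are spanned by $w=x_0a_1+a_2$ and the quadratic forms in $x_1,\dots,x_4$. Hence $X$ is the quartic double solid $w^2=f$, where $f=a_2^2-a_1a_3$.

\emph{$X_1$ is the blowup of a line $l\subset Y$.} This threefold is smooth of genus $10$, so $\Gamma$ is a line or a conic. Let $E$ be the exceptional divisor and $h$ the hyperplane class of $Y$. Then $-K_{X_1}=h+(h-E)$ is a sum of nef classes. If $\Gamma\subset E$ dominates $l$, the projection contracts $E$, which is not allowed. If $\Gamma$ is the fiber of $E$ over a point $p$, then $|H|$ consists of the quadric sections that contain $l$ and are singular at $p$. So $X=X(f;o)$ with $f$ as above, where $o$ is the image of $l$.

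Let $\Gamma\not\subset E$. If $(h-E)\cdot\Gamma=0$, then $l\cup\Gamma$ is a plane curve and we are in case (i). Otherwise $h\cdot\Gamma=(h-E)\cdot\Gamma=1$, so $\Gamma$ is a line skew to $l$. Then $X\subset\PP^2\times\PP^2$ is a Verra threefold.

\emph{$X_1$ is a quartic double solid $w^2=f$.} It has no curves of anticanonical degree $1$. So we project from a singular point, and $X=X(f;o)$.

\emph{$X_1$ has genus $8$.} We project from a singular point $P$, so $X_1$ is not smooth. A threefold No.~3 enters the list only through Proposition~\ref{prop:CC}, which shows that $X$ is then a Verra threefold. Finally, let $X_1=X(f;o_1)$. If $P$ lay over the exceptional plane, the preimage of that plane would be a quadric with vertex $P$ and would be contracted. So $X=X(f;o_1,o_2)$, which is a Verra threefold by Example~\ref{ex:verra}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
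Cubics and quartic double solids have index $2$. The two trigonal classes of genus $7$ are excluded by \cite[Theorem~1.1(ii)]{P1}. The blowup of a line, the Verra threefolds and the two remaining double covers have morphisms onto surfaces, so their Picard number is at least $2$. What remains are the threefolds in Theorem~\ref{thm:list}(ii) and those obtained from a conic on a smooth cubic.
\end{proof}

\section{Fano threefolds of genus $5$}
\begin{proof}[Proof of Theorem~\ref{thm:five}]
(i) By Propositions~\ref{prop:free} and~\ref{prop:hyp} we may assume that $X$ is a nonfactorial double Veronese cone. Then $r\ge2$ and $H$ is divisible by $2$. By \cite{Cu}, a Mori contraction of $\hat X$ is a $\PP^1$-bundle, a quadric bundle or the blowup of a smooth point. In the first two cases $X$ is rational. In the last case Theorem~\ref{thm:P}(i) applies, with $g(X_1)=9$.

(ii) We construct a conic bundle $V$ of class $\alpha$ that is rational if and only if $X$ is. The assertion then follows from Theorem~\ref{thm:cb}.

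If $X$ is trigonal, then $\tilde X\subset\FF[1,1,1,0]$ has class $3M-F$. Its equation is a quadratic form in $x_4,t_0,t_1$, whose matrix has entries of degrees
\[
\begin{pmatrix}1&2&2\\2&3&3\\2&3&3\end{pmatrix}
\]
in $x_1,x_2,x_3$. This is the family of forms in the statement. The coefficient of $x_4^2$ is nonzero, so a general conic of the family is a fiber of $\tilde X\dashrightarrow\PP^2$. It is smooth by generic smoothness, and we take $V=\tilde X$.

Otherwise $X$ is the base locus of a net of quadrics $Q_\lambda\subset\PP^6$, $\lambda\in\PP^2$, and this net is the family in the statement. Each singular point of $X$ has embedding dimension $4$, so it is singular on exactly one $Q_\lambda$. Thus only finitely many $Q_\lambda$ have a singular point on $X$. By Bertini's theorem a general $Q_\lambda$ is smooth.

We extend Beauville's construction \cite{Be} to the singular case. Every intersection of three quadrics in $\PP^6$ contains a line. Choose such a line $l$ and coordinates $y_0,y_1,z_0,\dots,z_4$ with $l=\{z=0\}$. Then
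\[
Q_\lambda=y_0A_\lambda(z)+y_1B_\lambda(z)+C_\lambda(z).
\]
Let $W\subset\PP^2\times\PP^4$ be given by $A_\lambda=B_\lambda=C_\lambda=0$. For all but finitely many $\lambda$ the forms $A_\lambda$ and $B_\lambda$ are independent. The generic fiber of $W\to\PP^2$ is the smooth conic obtained from $Q_\lambda$ by splitting off two hyperbolic planes, so its class is $\alpha$. Let $V$ be the component of $W$ that dominates $\PP^2$.

Choose a basis of the net, and let $T\subset\PP^4$ be the locus where the $3\times2$ matrix $(A_i,B_i)$ has rank at most $1$. We may assume that $X$ is smooth at the point $(1:0)$ of $l$, so that the $A_i$ are independent. If all the minors vanished identically, we would have $B_i=cA_i$ for a constant $c$, and $X$ would be a cone. Hence $T$ lies in a quadric. Put
\[
U=\{\det(A_i,B_i,C_i)=0\}\setminus T.
\]
On $U$ this $3\times3$ matrix has rank $2$. Its right and left kernels identify $U$ with open subsets of $X\setminus l$ and of $W$.

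The projections of $X$ and of $V$ to $\PP^4$ have linear general fibers. If one of these threefolds is nonrational, it maps birationally onto a hypersurface of degree at least $3$, which is not contained in $T$. So it meets $U$.

If $V$ is nonrational, it is therefore birational to $X$. Conversely, let $X$ be nonrational, so that $U\ne\varnothing$. If the image of $U$ in $\PP^2$ were a point, then $U$ would lie in a hypersurface of degree at most $2$. If it were a curve, the general fibers would be open subsets of planes. In both cases $X$ would be rational. So $U$ dominates $\PP^2$, and $X$ is birational to $V$.
\end{proof}

\end{document}
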